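\documentclass[journal]{IEEEtran} \onecolumn
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\renewcommand\thetheorem{\arabic{section}.\arabic{theorem}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PU}{P_U^{\perp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\jj}{\mathrm{j}}

\begin{document}
\title{Low Rank Phase Retrieval at the Computational Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Low Rank Phase Retrieval (LRPR), each column of an $n\times q$ matrix of rank $r$ is observed through its own $m$ magnitude-only Gaussian projections. For incoherent matrices, the best existing guarantees need $mq\gtrsim nr^2(r+\log(1/\epsilon))$ to reach accuracy $\epsilon$. We give a polynomial-time algorithm that recovers the matrix exactly once $mq\gtrsim (n+q)rs+qs^2\log(nq)$, where $s\in[1,r]$ is a stable rank. If $s$ is bounded, for example if all columns are correlated with one unknown vector, this is the order of the number of unknowns plus $q\log(nq)$. For a flat spectrum we find the leading constant: $(1/2+\delta)nr^2$ real measurements suffice, up to lower order terms. We also prove matching lower bounds for low-degree polynomial estimators when $m\ll n$. These estimators fail with $(1/2-\delta)nr^2$ measurements, and they need order $nrs$ measurements for every $s$. With no limit on the running time, order $(n+q)r+q\log(nq)$ measurements always suffice.
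\end{abstract}

\section{Introduction}
Phase retrieval (PR) asks for a vector of length $n$ given the magnitudes of its linear projections. With Gaussian projections, order $n$ measurements are necessary, and efficient algorithms attain this order \cite{twf,br,gs}. In dynamic imaging one acquires many related signals and would like to take far fewer than $n$ measurements of each. Low Rank Phase Retrieval (LRPR) \cite{vne,nnv,nv} models this by assuming that the signals are the columns of a low rank matrix. We study how many measurements an efficient algorithm needs for this problem.

\subsection{The LRPR Problem and Notation}
\subsubsection{The LRPR Problem}
Let $\F$ be $\mathbb R$ or $\mathbb C$, and let $X^*=[x_1^*,\dots,x_q^*]\in\F^{n\times q}$ have rank $r$, with $n\ge2$. We observe
\[
y_{ik}=|a_{ik}^\top x_k^*|,\qquad i\in[m],\ k\in[q],
\]
where the $a_{ik}$ are known independent standard Gaussian vectors in $\F^n$ and $^\top$ is the conjugate transpose. We also write $y_k=|A_k^\top x_k^*|$. \emph{Exact recovery} means finding every column up to its own unit-modulus factor. Zero columns are visible in the data, so we assume that there are none.

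The column norms are easy to estimate. We therefore state our conditions for the normalized matrix
\[
Z=[z_1,\dots,z_q],\qquad z_k=x_k^*/\|x_k^*\|,\qquad Z=U\Sigma V^\top\ \text{(reduced SVD)}.
\]
\begin{assumption}[Incoherence]\label{inc}
$\max_k\|V^\top e_k\|^2\le \mu^2r/q$. We write $\tau:=q/(\mu^2r)$.
\end{assumption}
In \cite{nv} this bound is assumed for $X^*$ itself. Let $\mu_0$ be the constant there and let $\kappa$ be the condition number of $X^*$. We have $\|V^\top e_k\|^2=z_k^\top(ZZ^\top)^\dagger z_k$ and $ZZ^\top\succeq X^*X^{*\top}/\max_k\|x_k^*\|^2$. Hence Assumption \ref{inc} holds with
\begin{equation}\label{mu}
\mu=\mu_0\min\{\kappa,\ \max_k\|x_k^*\|/\min_k\|x_k^*\|\}.
\end{equation}

For $S\subseteq[q]$, let $Z_S$ be the corresponding columns of $Z$ and $V_S$ the corresponding rows of $V$.
\begin{definition}[Stable rank parameter]
A set $S$ is \emph{heavy} if $\|V_S\|^2\ge1/2$. We let $s$ be the largest stable rank $\|Z_S\|_F^2/\|Z_S\|^2=|S|/\|Z_S\|^2$ over heavy sets $S$.
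\end{definition}
Always $1\le s\le r$. If some unknown $d$-dimensional subspace holds a fraction $\rho$ of the energy of every column, then $\rho|S|\le d\|Z_S\|^2$ for all $S$, and so $s\le d/\rho$. Thus an image sequence whose frames are all correlated with a common background has bounded $s$, whatever its rank.

\subsubsection{Notation}
We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $\|H\|_{2,1}=\sum_k\|h_k\|$. Also $\langle A,B\rangle=\re\,\tr(A^\top B)$, $\PU=I-UU^\top$, $t_\pm=\max(\pm t,0)$, $\jj=\sqrt{-1}$ and $\ell=\log(nq)$. The symbol $\zeta$ denotes a standard Gaussian in $\F$. Constants $C,c>0$ depend only on their subscripts and may change between uses. ``W.h.p.'' means with probability at least $1-n^{-20}$. The exponent can be raised by changing constants, so finitely many such events can be intersected.

\subsection{Our Contributions, Existing Work, and Related Problems}
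\subsubsection{Our Contributions}
Treating $\mu$ and $\mu_0$ as constants, we prove the following.
\begin{itemize}
\item Exact recovery is possible in polynomial time when $mq\gtrsim(n+q)rs+qs^2\ell$ (Theorem \ref{main}). The same algorithm also succeeds when $mq\gtrsim nr^2+q(r+\ell)$.
\item For a flat spectrum, the leading term can be lowered to $(1/2+\epsilon)nr^2$ over $\mathbb R$ and to $(1+\epsilon)nr^2$ over $\mathbb C$ (Theorem \ref{sharp}).
\item A non-convex program succeeds when $mq\gtrsim(n+q)r+q\ell$ (Theorem \ref{info}).
\item Over $\mathbb R$, low-degree polynomials can improve neither the factor $s$ nor the constant $1/2$ (Section \ref{seclow}).
\end{itemize}

\subsubsection{Existing Work}
LRPR was introduced in \cite{vne}. The first complete guarantee \cite{nnv} needed $mq\gtrsim nr^4\log(1/\epsilon)$. Nayer and Vaswani \cite{nv} then showed that alternating minimization reaches accuracy $\epsilon$ when
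\[
mq\gtrsim\kappa^8\mu_0^2nr^3+\big(\kappa^4\mu_0^2nr^2+q(r+\ell)\big)\log(1/\epsilon).
\]
They suggested, by analogy with sparse PR and matrix completion, that non-convex methods cannot do better. Their later gradient method \cite{gdmin} is faster and has the same $nr^3$ term. Better bounds are known when the phases are observed \cite{simple,ddf}, but those analyses do not carry over to LRPR. We know of no earlier computational lower bound for LRPR.

\subsubsection{Related Problems}
Our convex step is anchored regression \cite{br,gs} with a nuclear norm penalty. Lee, Bahmani, Eldar and Romberg \cite{lber} proposed this program for measurements that involve the whole matrix. Column-wise measurements require different anchors and a different analysis. The product $rs$ parallels the product of sparsity and stable sparsity found for sparse PR in \cite{cly}. Truncated spectral matrices come from \cite{twf,nnv}, and products of two independent estimates were used for subspace estimation in \cite{kong}. For $r=1$, the constants $1/2$ and $1$ are the weak recovery thresholds of \cite{mm}, and the mechanism behind them is the transition of \cite{bbp}.

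The lower bound builds on the cumulant method of Schramm and Wein \cite{sw}. Sohn and Wein \cite{sohn} sharpened that method for spiked Wigner models of growing rank, and orthogonal invariance was used for low-degree bounds in \cite{kmw}. LRPR has no additive noise, so these bounds do not apply to it directly.

\subsection{Organization}
Section \ref{secmain} gives the algorithm and the guarantees. Section \ref{secproof} proves Theorems \ref{main} and \ref{info} from lemmas that are proved in Appendix \ref{applem}. Section \ref{seclow} states the lower bounds, and Section \ref{secend} concludes. Appendices \ref{appsharp} and \ref{applow} prove Theorems \ref{sharp} and \ref{low}.

\section{The algorithm and its guarantees}\label{secmain}
\begin{algorithm}[t]
\caption{Anchored LRPR. The parameters are $r$ and $\gamma$. Ties are broken by a fixed order.}\label{alg}
\begin{algorithmic}[1]
\State Split the measurements of each column into batches $0,\dots,7$ of size $m_1=\lfloor m/8\rfloor$.
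\State Divide all measurements of column $k$ by $\nu_k$, the root mean square of its batch $0$.
\State $M_k^{(j)}\gets\frac1{m_1}\sum_{i\in\text{batch }j}\mathbf 1\{y_{ik}>1\}(a_{ik}a_{ik}^\top-I)$, and $S\gets[q]$.
\While{$S\neq\emptyset$}
\State $u\gets$ a top unit eigenvector of $\sum_{k\in S}M_k^{(1)}$.
\State Choose $k\in S$ maximizing $u^\top M_k^{(2)}u$, set $p_k\gets u$, and remove $k$ from $S$.
\EndWhile
\State $K_1\gets\sum_kM_k^{(1)}$, and $K_2\gets$ the Hermitian part of $\sum_kM_k^{(3)}p_kp_k^\top M_k^{(4)}$.
\State $P\gets$ the projector onto the span of the top $r$ eigenvectors of $K_1$ and those of $K_2$.
\State $p_k'\gets$ a unit vector in $\mathrm{range}(P)$ maximizing $p^\top M_k^{(5)}p$, and $\hat x_k\gets M_k^{(6)}p_k'$.
\State Solve \eqref{prog} with batch $7$, and return the solution with column $k$ multiplied by $\nu_k$.
\end{algorithmic}
\end{algorithm}

\subsection{Anchored LRPR}
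The method is given in Algorithm \ref{alg}. Each matrix $M_k^{(j)}$ is a noisy multiple of $z_kz_k^\top$. There are three stages.

(1) Lines 4--7 repeatedly find the strongest direction among the remaining columns and assign it to one of them. For all but a harmless set of columns, the resulting vector $p_k$ has squared correlation at least $c/s$ with $z_k$.

(2) The vector $M_k^{(j)}p_k$ is then a noisy multiple of $z_k$ itself. Lines 8 and 9 use this to find a subspace that holds most of the energy of every column.

(3) Line 10 builds anchors $\hat X=[\hat x_1,\dots,\hat x_q]$, and line 11 solves the convex program
\begin{equation}\label{prog}
\max_X\ \langle\hat X,X\rangle-\gamma\|X\|_*\quad\text{subject to}\quad|a_{ik}^\top x_k|\le y_{ik}\ \text{ for all }i,k.
\end{equation}

\subsection{Guarantees}
\begin{theorem}[Real or complex measurements]\label{main}
Let Assumption \ref{inc} hold and set $\gamma=C_0\sqrt{(n+q)/m_1}$ for a suitable numerical constant $C_0$. If
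\[
mq\ge C\Big(\mu^2(n+q)r+q\ell+\min\big\{\mu^2rs\sqrt{n(n+q)}+qs^2\ell,\ \ \mu^4nr^2\big\}\Big),
\]
then Algorithm \ref{alg} recovers $X^*$ exactly with probability at least $1-n^{-10}$. Relative accuracy $\epsilon$ in every column is reached in time polynomial in $n,q,m$ and $\log(1/\epsilon)$.
\end{theorem}
The algorithm does not need to know $\mu$ or $s$. The next result has an explicit leading constant. Let $\vartheta=\mathrm{Var}|\zeta|^2$, which is $2$ over $\mathbb R$ and $1$ over $\mathbb C$.
\begin{theorem}[Leading constant]\label{sharp}
Let $\lambda=\sigma_r(Z)^2/q$ and fix $\epsilon\in(0,1)$. A polynomial-time variant of Algorithm \ref{alg} recovers $X^*$ exactly, with probability at least $1-n^{-10}$, if
\[
mq\ge(1+\epsilon)\frac{n}{\vartheta\lambda^2}+C_\epsilon\Big(\frac{n+q}{\lambda}+q\ell\Big).
\]
\end{theorem}
A flat spectrum has $\lambda=1/r$. Under the assumption of \cite{nv}, $1/\lambda\le\kappa^2\mu_0^2r$.
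\begin{theorem}[No limit on running time]\label{info}
If $mq\ge C(\mu_0^2(n+q)r+q\ell)$, then with probability at least $1-n^{-10}$, every minimizer of $\|X\|_*$ subject to $|A_k^\top x_k|=y_k$, $k\in[q]$, recovers $X^*$ exactly.
\end{theorem}

\subsection{Discussion}
\subsubsection{Where the gain comes from}
In \cite{nv}, one spectral step must find all $r$ directions, with a small error in Frobenius norm. Each direction carries about $1/r$ of the energy, which costs $nr^2$ measurements, and the Frobenius norm costs another factor of $r$. Our loop only looks for the strongest direction of the remaining columns. The other directions are then found from what are in effect linear measurements with signal-to-noise ratio $1/s$. Moreover, the convex step needs only that each column has a constant fraction of its energy in the estimated subspace.

For example, let $q=n$ and $r\ge\log n$, and let $\kappa,\mu_0,s$ be bounded. Theorem \ref{main} needs order $r$ measurements per column, which is optimal, while \cite{nv} needs order $r^3+r^2\log(1/\epsilon)$. By \eqref{mu}, the condition number does not enter Theorem \ref{main} at all when the column norms are comparable.

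\subsubsection{What is not improved}
Program \eqref{prog} is a semidefinite program, so it is slower than the iterations of \cite{nv,gdmin}. Our $qr$ term carries a factor $\mu^2$ that theirs does not. We treat only noise-free measurements.

\section{Proving Theorems \ref{main} and \ref{info}}\label{secproof}
In this section and in Appendix \ref{applem}, $m$ denotes the size of one batch. If $m\ge C\ell$, then w.h.p. $\|x_k^*\|^2/\nu_k^2\in[1/2,2]$ for all $k$. To analyze the algorithm, we condition on batch $0$ and rename $x_k^*/\nu_k$ as $x_k^*$. This leaves $Z$ unchanged. By the argument for \eqref{mu}, the right singular vector matrix of the new $X^*$ has rows of norm at most $2/\sqrt\tau$.

\subsection{Lemmas needed}
Call a random $n\times q$ matrix $\Xi$ \emph{light-tailed} if its columns $\xi_k$ are independent and centered, with sub-Gaussian norm at most $C/\sqrt m$. Let $W_k=M_k-\E M_k$ for any one batch.
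\begin{lemma}\label{conc}
Let $t\ge0$. The objects $S,P,p_k,Q$ below are non-random.
\begin{enumerate}
\item $\E M_k=\beta_kz_kz_k^\top$ with $\beta_k\in[1/4,1/2]$.
\item If $P$ is a projector of rank $d$, then with probability at least $1-2e^{-t}$,
\[
\Big\|P\sum_{k\in S}W_kP\Big\|\le C\sqrt{|S|(d+t)/m}+C(d+t)/m .
\]
\item For unit vectors $p_k$, the matrix $[W_1p_1,\dots,W_qp_q]$ equals a light-tailed matrix with probability at least $1-qe^{-cm}$.
\item If $\Xi$ is light-tailed and $Q\in\F^{q\times d}$, then with probability at least $1-4e^{-t}$,
\[
\|\Xi Q\|\le C\|Q\|\sqrt{(n+d+t)/m},\qquad\max_k\|U^\top\xi_k\|\le C\sqrt{(r+\log q+t)/m}.
\]
\end{enumerate}
\end{lemma}

Call a set $S$ \emph{active} if it is heavy and $\|Z_S\|^2\ge\tau/8$.
\begin{lemma}\label{greedy}
If $m\ge C(sn/\tau+s^2\ell)$, then w.h.p. every index $k$ that line 6 removes from an active set satisfies $|\beta_kz_k^\top p_k|^2\ge1/(64s)$.
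\end{lemma}

\begin{lemma}\label{eig}
Let $K$ be Hermitian and let $Y$ have rank at most $r$. Suppose that $\big|w^\top Kw-\|Y^\top w\|^2\big|\le\frac12\|Y^\top w\|^2+\delta$ for all unit $w$. If the range of a projector $P$ contains the top $r$ eigenvectors of $K$, then $\|(I-P)Y\|^2\le4\delta$.
\end{lemma}

For $H\in\F^{n\times q}$, write $h_k=(t_k+\jj\theta_k)z_k+h_k^\perp$ with $t_k,\theta_k$ real and $h_k^\perp\perp z_k$. Over $\mathbb R$, $\theta_k=0$. Let $H'$ have columns $t_kz_k+h_k^\perp$, and define
\[
\Delta_-=\sum_k(t_k)_-,\qquad\Delta_+=\sum_k\big((t_k)_++\|h_k^\perp\|\big),\qquad\|H\|_\gamma=\|H\|_{2,1}+\gamma\|\PU H\|_* .
\]
The next two lemmas allow arbitrary column norms.
\begin{lemma}\label{feas}
Let $\eta\in(0,1)$, $m\ge C_\eta(r+\ell)$ and $\gamma\ge C_\eta\sqrt{(n+q)/m}$. W.h.p. the following hold.
\begin{enumerate}
\item A given light-tailed $\Xi$ satisfies $\max_k\|U^\top\xi_k\|\le\eta$ and $|\langle\Xi,H\rangle|\le\eta\|H\|_\gamma$ for all $H$.
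\item Every $H$ with $|A_k^\top(x_k^*+h_k)|\le y_k$ for all $k$ satisfies $\Delta_+\le\eta\|H'\|_\gamma$.
\item Every $H$ with $|A_k^\top(x_k^*+h_k)|=y_k$ and $z_k^\top(x_k^*+h_k)\ge0$ for all $k$ satisfies $\Delta_-\le16\eta\|H\|_\gamma$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{nuc}
If the right singular vector matrix of $X^*$ has rows of norm at most $\varrho$, then for all $H$,
\[
\|X^*+H\|_*-\|X^*\|_*\ge\|\PU H'\|_*-2\varrho\|H'\|_{2,1}.
\]
\end{lemma}
These lemmas are proved in Appendix \ref{applem}. Lemma \ref{feas} says that a feasible point of \eqref{prog} can essentially only shrink the columns of $X^*$, and the anchors penalize shrinking. The norm $\|\cdot\|_\gamma$ measures errors inside $\mathrm{range}(U)$ column by column. This is what gives a bound uniform in $H$, with no sample splitting across iterations.

\subsection{Proof of Theorem \ref{main}}
The theorem follows from the two claims below, with $\alpha=3/4$ and $d\le2r\le2q/\tau$.
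\begin{claim}\label{init}
If $m\ge C\min\{s\sqrt{n(n+q)}/\tau+s^2\ell,\ qn/\tau^2\}$, then w.h.p. $\|Pz_k\|^2\ge3/4$ for all $k$.
\end{claim}
\begin{claim}\label{local}
Let $\alpha\in(0,1]$. Let $P$ be a projector of rank $d$, independent of batches $5$--$7$, with $\|Pz_k\|^2\ge\alpha$ for all $k$. If $\gamma=C'_\alpha\sqrt{(n+q)/m}$ and $m\ge C_\alpha((n+q)/\tau+d+\ell)$, then w.h.p. lines 10 and 11 recover $X^*$ exactly. A feasible point whose objective is within $\delta$ of the optimum has error at most $C_\alpha\sqrt n\,\delta$ in every column, up to phase.
\end{claim}

\begin{proof}[Proof of Claim \ref{init}]
Since $z_k=ZVV^\top e_k$, we have $\|(I-P)z_k\|^2\le\|(I-P)Z\|^2/\tau$. So it suffices to show that
\begin{equation}\label{goal}
\|(I-P)Z\|^2\le\tau/4 .
\end{equation}

First let $m\ge Cqn/\tau^2$. By Lemma \ref{conc}, w.h.p. Lemma \ref{eig} applies to $K_1$ and $Y=[\sqrt{\beta_k}z_k]_k$ with $\delta=C(\sqrt{qn/m}+n/m)\le\tau/64$. As $YY^\top\succeq ZZ^\top/4$, this gives \eqref{goal}.

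Now let $m\ge C(s\sqrt{n(n+q)}/\tau+s^2\ell)$. Condition on batches $1$ and $2$, and let $Y=[\beta_k(z_k^\top p_k)z_k]_k$. By Lemma \ref{conc}, w.h.p. $K_2$ is the Hermitian part of $(Y+\Xi)(Y+\Xi')^\top$, where $\Xi$ and $\Xi'$ are independent and light-tailed. Let $Q$ be an orthonormal basis of $\mathrm{range}(Y^\top)$. Part 4 of that lemma gives, w.h.p.,
\[
\|\Xi Q\|+\|\Xi'Q\|\le C\sqrt{n/m},\qquad\|\Xi\,\Xi'^\top\|\le C\sqrt{n/m}\,\|\Xi'\|\le C\sqrt{n(n+q)}/m .
\]
The cross terms in $w^\top K_2w$ are at most $\|Y^\top w\|\cdot C\sqrt{n/m}\le\frac12\|Y^\top w\|^2+Cn/m$ in modulus. Lemma \ref{eig} therefore gives $\|(I-P)Y\|^2\le C\sqrt{n(n+q)}/m$.

Let $S$ be the first set in the loop that is not active. It may be empty. By Lemma \ref{greedy}, $Z_{S^c}Z_{S^c}^\top\preceq64s\,YY^\top$, and so $\|(I-P)Z_{S^c}\|^2\le\tau/8$. If $\|Z_S\|^2<\tau/8$, then \eqref{goal} follows. Otherwise $S$ is not heavy, so $Z_SZ_S^\top=U\Sigma V_S^\top V_S\Sigma U^\top\preceq\frac12ZZ^\top$. Then $ZZ^\top\preceq2Z_{S^c}Z_{S^c}^\top$, and \eqref{goal} follows again.
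\end{proof}

\begin{proof}[Proof of Claim \ref{local}]
Put $\eta=\sqrt\alpha/100$ and $\alpha_0=\sqrt\alpha/7$. W.h.p. $\|PW_k^{(5)}P\|\le\alpha/16$ for all $k$. Hence $\beta_k|z_k^\top p_k'|^2\ge\beta_k\alpha-\alpha/8$, which gives $|z_k^\top p'_k|^2\ge\alpha/2$ and $|\beta_kz_k^\top p_k'|\ge\sqrt\alpha/6$. By Lemma \ref{conc}, w.h.p. $\hat x_k=\beta_k(z_k^\top p_k')z_k+\xi_k$ with $\Xi$ light-tailed. By part 1 of Lemma \ref{feas}, $\alpha_k:=|z_k^\top\hat x_k|\in[\alpha_0,1]$.

Multiply each column of $X^*$ by a phase so that $z_k^\top\hat x_k=\alpha_k$. This changes no measurement and does not depend on batch $7$. Let $X=X^*+H$ be feasible, and put $N=\|H'\|_\gamma$. Parts 1 and 2 of Lemma \ref{feas} give
\[
\langle\hat X,H\rangle=\sum_k\alpha_kt_k+\sum_k\re(\xi_k^\top h_k^\perp)\le-\alpha_0\Delta_-+2\eta N .
\]
The bound on $m$ ensures that $4\gamma/\sqrt\tau\le\eta$. So Lemma \ref{nuc} gives $\gamma(\|X\|_*-\|X^*\|_*)\ge\gamma\|\PU H'\|_*-\eta N$. Also $\Delta_-+\gamma\|\PU H'\|_*\ge N-\Delta_+\ge(1-\eta)N$. The objective at $X$ minus the objective at $X^*$ is therefore at most
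\begin{equation}\label{growth}
-\alpha_0(1-\eta)N+3\eta N\le-\alpha_0N/2 .
\end{equation}
If $H'=0$, feasibility forces $\theta_k=0$ for all $k$. Thus $X^*$ is the unique maximizer.

For a point within $\delta$ of the optimum, \eqref{growth} gives $\|h_k'\|\le2\delta/\alpha_0$. Feasibility gives
\[
\Big(\sqrt{\|x_k^*\|^2+\theta_k^2}-\|x_k^*\|\Big)\|A_k^\top z_k\|\le\|A_k^\top h_k'\| .
\]
Hence the error in column $k$, up to phase, is at most $(1+\|A_k\|/\|A_k^\top z_k\|)\|h_k'\|$. W.h.p. this is at most $C\sqrt n\|h_k'\|$ for all $k$.
\end{proof}
For the running time, note that adding the constraints $\|x_k\|\le2$ does not change the optimum. Then \eqref{prog} is a bounded, strictly feasible semidefinite program, which can be solved to accuracy $\delta$ in time polynomial in its size and in $\log(1/\delta)$.

\subsection{Proof of Theorem \ref{info}}
Use all measurements as one batch, without rescaling. Take $\eta=1/20$ and $\gamma=C_\eta\sqrt{(n+q)/m}$. Let $X^*+H$ be a minimizer. Rotate its columns so that $z_k^\top(x_k^*+h_k)\ge0$. This preserves the nuclear norm and makes $H=H'$. Lemma \ref{feas} gives $\|H\|_{2,1}\le17\eta\|H\|_\gamma$. Lemma \ref{nuc} gives $\gamma\|\PU H\|_*\le2\gamma\mu_0\sqrt{r/q}\,\|H\|_{2,1}\le\eta\|H\|_\gamma$. Adding the two bounds shows that $H=0$. \qed

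\section{Lower bounds for low-degree estimators}\label{seclow}
We now ask whether an efficient method can match Theorem \ref{info} for all incoherent matrices. Throughout this section $\F=\mathbb R$. An \emph{estimator of degree $D$} is a matrix whose entries are polynomials of degree at most $D$ in the entries of $A_1,\dots,A_q$. The coefficients may be arbitrary measurable functions of $y_1,\dots,y_q$. Failure at degrees much larger than $\log n$ is a standard form of evidence for computational hardness \cite{sw,sohn}.

For $\rho\in[0,1/2]$, let $\D(n,q,r,\rho)$ be the law of the matrix with unit columns
\[
x_k^*=\sqrt\rho\,e+\sqrt{1-\rho}\,w_k,\qquad w_k=Ub_k .
\]
Here $e$ is a known unit vector, $U$ is a uniformly random orthonormal $r$-frame in $e^\perp$, and the $b_k$ are independent and uniform on $\{\pm r^{-1/2}\}^r$. The task is to estimate $w_1w_1^\top$. The zero estimator has mean squared error $1$.

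\begin{theorem}\label{low}
Let $X^*\sim\D(n,q,r,\rho)$ with $r\le n/4$, and assume that $\rho=0$ or $q\ge n$. If $1\le D\le c(n/m)^c$ and
\[
q\,(2m+C\rho^2m^2)\le(n-r-D-1)\,r^2,
\]
then every estimator $F$ of degree $D$ has $\E\|F-w_1w_1^\top\|_F^2\ge1-\sqrt{m/n}$.
\end{theorem}
The proof is in Appendix \ref{applow}.

These matrices are incoherent. The row space of $X^*$ is that of an $r\times q$ matrix of random signs, with a row of ones appended if $\rho>0$. Let $r'$ be the number of rows. With probability at least $1-2e^{-ct^2}$, the least singular value of this matrix is at least $\sqrt q-C\sqrt{r'}-t$ \cite[Theorem 5.39]{v12}. So if $q\ge Cr'$, then $\mu\le2$ with probability at least $0.999$. If $\rho=0$ and $q/r\to\infty$, then $\lambda r\to1$ in probability. Theorems \ref{sharp} and \ref{low} now give the following.

\begin{corollary}[Sharp threshold]\label{corsharp}
Let $X^*\sim\D(n,q,r,0)$ with $r\to\infty$ and $r^2\ll q\ll nr^2/(r+\log n)$. Fix $\epsilon>0$.
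\begin{enumerate}
\item If $mq\ge(1/2+\epsilon)nr^2$, exact recovery is possible in polynomial time with probability $1-o(1)$.
\item If $mq\le(1/2-\epsilon)nr^2$, every estimator of degree at most $c(q/r^2)^c$ has mean squared error at least $1-o(1)$.
\end{enumerate}
\end{corollary}
For instance, if $q=n$ and $r=n^{1/3}$, the threshold is $m=r^2/2$, although $m=Cr$ suffices by Theorem \ref{info}. For general $s$ and $q$, define
\[
m_\star=\frac{nr}{q}\min\big\{r,\ s\sqrt{1+q/n}\big\}.
\]
\begin{corollary}[The dependence on $s$]\label{cors}
Let $4\le s\le r\le n/10$ and $q\ge Cr$. There is a random matrix with the following properties. With probability at least $0.99$ it has rank $r$, incoherence $\mu\le4$, and stable rank parameter at most $s$. If $m\le c\,m_\star$ and $1\le D\le c(n/m)^c$, every estimator of degree $D$ of $w_1w_1^\top$ has mean squared error at least $1-\sqrt{2m/n}$.
\end{corollary}
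\begin{proof}
If $q\ge n$, use $\D(n,q,r-1,1/s)$. Every column has energy $1/s$ along $e$, so the stable rank parameter is at most $s$. The bound $m\le cm_\star$ implies the hypothesis of Theorem \ref{low}.

If $q<n$, put $r_1=\lfloor s/2\rfloor$ and $q_1=\lceil qr_1/r\rceil$. Use the block diagonal matrix with independent blocks
\[
\D(\lceil n/2\rceil,q_1,r_1,0)\qquad\text{and}\qquad\D(\lfloor n/2\rfloor,q-q_1,r-r_1-1,1/2).
\]
Every set of its columns has stable rank at most $r_1+2\le s$. With probability at least $0.99$, its rank is $r$ and $\max_k\|V^\top e_k\|^2\le16r/q$. Condition on everything that is independent of the first block and its data. Theorem \ref{low} applies to that block, because $m\le cm_\star$ implies $mq_1\le nr_1^2/8$.
\end{proof}
For bounded $\mu$, Theorem \ref{main} needs $m\ge C(m_\star+r+\ell)$, apart from the term $s^2\ell$. That term has no effect if $s$ is bounded, if $s$ is of order $r$, or if $q\le n/\ell$. It never costs more than a factor $\sqrt\ell$ on $m_\star$, since $\min\{s^2\ell,nr^2/q\}\le rs\sqrt{\ell n/q}$. The term $r$ is forced by counting unknowns, and for $m\ge C(n+\ell)$ standard PR recovers each column separately. So the two bounds agree up to these logarithmic terms for every ratio $q/n$.

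\section{Conclusions}\label{secend}
We showed that the polynomial-time sample complexity of LRPR is governed by the product of the rank and a stable rank. For bounded stable rank it is order optimal, up to an additive logarithmic term per column. For a flat spectrum there is a sharp threshold at $nr^2/2$ real measurements, a factor of order $r$ above what is statistically needed when $q\le n$. Our hardness results cover low-degree polynomials over $\mathbb R$ and not all efficient algorithms. In standard noise-free PR, lattice methods succeed at $m=n+1$ \cite{szb}, and we know of no analogue for $m\ll n$. Hardness by reduction from a standard problem, and an algorithm as fast as that of \cite{nv} with our sample complexity, remain open.

\appendices
\renewcommand\thetheorem{\Alph{section}.\arabic{theorem}}
\section{Proofs of the lemmas}\label{applem}
We use Bernstein's inequality \cite[Theorem 2.8.1]{hdp} in the following form. A sum of $N$ independent centered variables of sub-exponential norm at most $L$ has modulus at most $CL(\sqrt{Nt}+t)$, with probability at least $1-2e^{-t}$. A $1/4$-net of the unit sphere of $\F^d$ has at most $81^d$ points and determines operator norms up to a factor of $2$.

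\subsection{Proof of Lemma \ref{conc}}
Part 1. By rotational invariance, $\E M_k=\beta_kz_kz_k^\top$ with $\beta_k=\E[\mathbf 1\{|\zeta|>t\}(|\zeta|^2-1)]$ and $t=1/\|x_k^*\|$. This equals $\sqrt{2/\pi}\,te^{-t^2/2}$ over $\mathbb R$ and $t^2e^{-t^2}$ over $\mathbb C$. Both lie in $[1/4,1/2]$ when $t^2\in[1/2,2]$.

Part 2. For a unit vector $w$, the quantity $m\sum_{k\in S}w^\top W_kw$ is a sum of $m|S|$ independent centered variables of sub-exponential norm at most $C$. Apply Bernstein's inequality on a net of $\mathrm{range}(P)$.

Part 3. Drop the index $k$. Let $P_0$ project onto a plane that contains $z$ and $p$. Let $\chi=\frac1m\sum_i\|P_0a_i\|^2$ and $\mathcal E=\{\chi\le4\}$. Then $\E\chi=2$ and $\Pr(\mathcal E^c)\le e^{-cm}$.

Given the vectors $P_0a_i$, the vector $(I-P_0)Wp$ is centered Gaussian with covariance at most $(\chi/m)I$. Also $\|P_0Wp\|\le\chi+2$, and part 2 gives $\Pr(\|P_0Wp\|>t)\le Ce^{-cmt^2}$ for $t\le6$. Hence $\mathbf 1_{\mathcal E}Wp$ has sub-Gaussian norm at most $C/\sqrt m$.

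Define $\xi=Wp$ on $\mathcal E$ and $\xi=\E[Wp\mid\mathcal E^c]$ on $\mathcal E^c$. This vector is centered. The gamma density of $\chi$ is log-concave, so $\E[\chi-4\mid\chi>4]\le\E\chi$. Thus $\|\xi\|\le8$ on $\mathcal E^c$, and $\mathbf 1_{\mathcal E^c}\xi$ also has sub-Gaussian norm at most $C/\sqrt m$.

Part 4. For unit vectors $w,v$, the variable $w^\top\Xi Qv$ has sub-Gaussian norm at most $C\|Q\|/\sqrt m$. Take a union bound over nets for $w$ and $v$. The second bound follows in the same way, with a union bound over $k$. \qed

\subsection{Proof of Lemma \ref{greedy}}
Put $L_S=n+|S|\ell$. There are at most $q^j$ sets of size $j$. So by Lemma \ref{conc}, w.h.p. every nonempty $S$ satisfies
\[
\Big\|\sum_{k\in S}W_k^{(1)}\Big\|\le C\sqrt{|S|L_S/m}+CL_S/m .
\]
Let $S$ be active and put $\sigma=\|Z_S\|^2$. Then $\sigma\le|S|\le s\sigma$ and $\sigma\ge\tau/8$. Hence $|S|L_S/m\le\sigma^2(8sn/\tau+s^2\ell)/m$, and the norm above is at most $\sigma/16$. The top eigenvector $u$ therefore satisfies
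\begin{equation}\label{avg}
\sum_{k\in S}\beta_k|z_k^\top u|^2\ge\sigma/4-\sigma/8\ge|S|/(8s).
\end{equation}

Batch $2$ is reused in every round, so we decouple it. For each $k$, consider the loop modified so that it never selects $k$. Its eigenvectors are independent of $M_k^{(2)}$. They agree with the true ones in every round that starts with $k\in S$. Apply part 2 of Lemma \ref{conc} with $d=1$ to the at most $q^2$ pairs of a column and a round. W.h.p., in every round and for every $k\in S$,
\[
|u^\top W_k^{(2)}u|\le C\sqrt{\ell/m}\le1/(32s).
\]
By \eqref{avg}, the selected column has $\beta_k|z_k^\top u|^2\ge1/(16s)$. Now use $\beta_k\ge1/4$. \qed

\subsection{Proof of Lemma \ref{eig}}
We may assume $r<n$. On the kernel of $Y^\top$, which has codimension at most $r$, the quadratic form of $K$ is at most $\delta$. Hence $\lambda_{r+1}(K)\le\delta$. For a unit vector $w\perp\mathrm{range}(P)$ we get $\frac12\|Y^\top w\|^2-\delta\le w^\top Kw\le\delta$. \qed

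\subsection{Proof of Lemma \ref{feas}}
Part 1. Splitting $H=UU^\top H+\PU H$ gives
\begin{equation}\label{dual}
|\langle\Xi,H\rangle|\le\max\big\{\max_k\|U^\top\xi_k\|,\ \|\Xi\|/\gamma\big\}\,\|H\|_\gamma .
\end{equation}
Let $p=\lceil C\log n\rceil$. By part 4 of Lemma \ref{conc}, the maximum in \eqref{dual} has $L^p$ norm at most
\[
C\sqrt{(r+\ell)/m}+C\gamma^{-1}\sqrt{(n+q)/m}.
\]
This is as small as we like when $C_\eta$ is large. Markov's inequality gives part 1.

Part 2. Let $c_{ik}$ be the phase of $a_{ik}^\top x_k^*$, and define
\[
\hat\psi_k(h)=\frac1m\sum_i\big(\re(\bar c_{ik}a_{ik}^\top h)\big)_+,\qquad\psi_k(h)=\E\hat\psi_k(h).
\]
We first show that for any $\eta'>0$ depending only on $\eta$, w.h.p.
\begin{equation}\label{unif}
\Big|\sum_k\big(\hat\psi_k(h_k)-\psi_k(h_k)\big)\Big|\le\eta'\|H\|_\gamma\quad\text{for all }H.
\end{equation}
By homogeneity, it suffices to bound the supremum over $\|H\|_\gamma\le1$. Symmetrization with random signs $\varepsilon_{ik}$ costs a factor of $2$ in $L^p$. By the contraction principle \cite[Theorem 4.12]{lt}, removing the function $(\cdot)_+$, which is $1$-Lipschitz and vanishes at $0$, costs another factor of $2$. What remains is the supremum of $|\langle\Xi,H\rangle|$, where $\xi_k=\frac1m\sum_i\varepsilon_{ik}c_{ik}a_{ik}$. This matrix is light-tailed, so the $L^p$ bound from part 1 gives \eqref{unif}.

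For $h=tz_k+h^\perp$ with $t$ real, we have $\psi_k(h)=\E(t|\zeta|+\|h^\perp\|g)_+$. Here $g$ is a centered real Gaussian of variance $1$ or $1/2$, independent of $\zeta$. As a function of $(t,\|h^\perp\|)$, this is continuous and homogeneous. It is positive unless $h^\perp=0$ and $t\le0$. By compactness, there is $L=L(\eta)\ge1$ such that
\[
t_++\|h^\perp\|\le L\psi_k(h)+\tfrac\eta2\|h\| .
\]
The constraints on $H$ imply $\re(\bar c_{ik}a_{ik}^\top h_k)\le0$. The component $\jj\theta_kz_k$ does not contribute to this real part, so $\hat\psi_k(h_k')=0$. Sum the last display over $k$, and apply \eqref{unif} to $H'$ with $\eta'=\eta/(2L)$.

Part 3. Here $H=H'$ and $\|x_k^*\|+t_k\ge0$. The equality constraints and the triangle inequality give
\[
(t_k)_-\,|a_{ik}^\top z_k|\le|a_{ik}^\top h_k^\perp| .
\]
W.h.p. $\frac1m\sum_i|a_{ik}^\top z_k|\ge1/2$ for all $k$. Also $\frac1m\sum_i|a_{ik}^\top h|\le\sum_\omega\hat\psi_k(\omega h)$, where $\omega$ runs over $\{\pm1,\pm\jj\}\cap\F$. By \eqref{unif}, the bound $\psi_k(h)\le\|h\|$ and part 2,
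\[
\tfrac12\Delta_-\le4\big(\Delta_++\eta\|H\|_\gamma\big)\le8\eta\|H\|_\gamma .\qed
\]

\subsection{Proof of Lemma \ref{nuc}}
Let $X^*=U_1\Sigma_1V_1^\top$ be the reduced SVD. The subgradient inequality for the nuclear norm gives
\[
\|X^*+H\|_*-\|X^*\|_*\ge\langle U_1V_1^\top,H\rangle+\|\PU H(I-V_1V_1^\top)\|_* .
\]
We may replace $H$ by $H'$ on the right, because $\PU z_k=0$ and $(U_1V_1^\top e_k)^\top x_k^*=e_k^\top V_1\Sigma_1V_1^\top e_k$ is real. Both $|\langle U_1V_1^\top,H'\rangle|$ and $\|\PU H'V_1V_1^\top\|_*$ are at most $\sum_k\|h_k'\|\,\|V_1^\top e_k\|\le\varrho\|H'\|_{2,1}$. \qed

\section{Proof of Theorem \ref{sharp}}\label{appsharp}
\subsection{The modified algorithm}
Assumption \ref{inc} holds with $\tau=q\lambda$. Give $\lfloor\epsilon m/20\rfloor$ measurements per column to each of the batches $0,5,6,7$. Lines 2, 10 and 11 are unchanged. By Claim \ref{local}, it suffices to find a projector $P$ of rank at most $C_\epsilon r$ with $\|Pz_k\|^2\ge\alpha(\epsilon)>0$ for all $k$.

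If $r>c_\epsilon n$, take $P=I$. So assume $r\le c_\epsilon n$ with $c_\epsilon$ as small as we need. In particular $n$ is large. Index the $N$ remaining measurements by a single letter $i$. Then
\[
N\ge(1+\epsilon/2)\,n/(\vartheta\lambda^2),\qquad N\ge C_\epsilon n/2 .
\]
For a large $L=L(\epsilon)$, put $T_i=\min(y_i^2,L)-1$. Let $P$ project onto the top $r$ eigenvectors of
\[
Y=\frac1{\sigma\sqrt n}\sum_iT_i(a_ia_i^\top-I),\qquad\sigma^2=\sum_i\E T_i^2 .
\]
The scale factor does not affect $P$. As before, we condition on batch $0$. W.h.p. the rescaled columns satisfy $\big|\|x_k^*\|^2-1\big|\le1/L$.

Choose coordinates in which $\mathrm{range}(U)$ is spanned by the first $r$ basis vectors. Let $\zeta_i=a_i^\top z_k$, where $k$ is the column of measurement $i$. As $L\to\infty$, both $\E T_i^2$ and $\E[T_i(|\zeta_i|^2-1)]$ tend to $\vartheta$. Also $\E[T_i^2(|\zeta_i|^2-1)]$ tends to $8$ over $\mathbb R$ and to $2$ over $\mathbb C$. Put $\Gamma=\sigma^{-2}\sum_iT_i^2a_ia_i^\top$. For large $L$ we get
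\[
\E Y=\mathrm{diag}(\Theta,0),\quad\Theta\succeq(1+\epsilon/8)I,\qquad\E\Gamma=\mathrm{diag}(\Gamma_0,I),\quad I\preceq\Gamma_0\preceq9I .
\]
Let $g(\theta)=(\theta-\sqrt{\theta^2-4})/2$. Since $g(2)=1$, we can fix $\theta\in(2,3)$ with $1+\epsilon/8+g(\theta)-\theta\ge\epsilon/16$. Put $\delta=\min\{\epsilon/32,(\theta-2)/6\}$. All bounds below hold with probability at least $1-e^{-c'_\epsilon n}$.

\subsection{Coupling with a spiked Wigner matrix}
Call the first $r$ coordinates block $0$. Split the others into $J$ blocks of size at most $2n/J$, and assume $r\le n/J$. Let $A=[a_i]_i$ and $T=\mathrm{diag}(T_i)$. Write $A_j$ for the rows of $A$ in block $j$ and $A_{<j}$ for all earlier rows. Write $\Gamma_{<j}$ for the corresponding principal submatrix of $\Gamma$. Note that $T$ is a function of $A_0$. For $j\ge1$, the part of block row $j$ of $Y$ to the left of the diagonal is
\[
\frac{A_jTA_{<j}^\top}{\sigma\sqrt n}=G_j\Gamma_{<j}^{1/2},\qquad G_j:=\frac1{\sqrt n}A_j\Big(\sigma^{-1}TA_{<j}^\top\Gamma_{<j}^{-1/2}\Big).
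\]
The matrix in parentheses is a function of $A_{<j}$ and has orthonormal columns. So the matrices $\sqrt n\,G_j$ are independent and standard Gaussian, and $\|G_j\|\le C$.

Bernstein's inequality on nets gives $\|\Gamma-\E\Gamma\|\le C_L\sqrt{n/N}$. It also shows that each diagonal block of $Y-\E Y$ has norm at most $C_L/\sqrt J$. Since $\E\Gamma\succeq I$, we have $\|\Gamma_{<j}^{1/2}-(\E\Gamma_{<j})^{1/2}\|\le\|\Gamma-\E\Gamma\|$.

Now replace every $\Gamma_{<j}$ by its mean, and the diagonal block $0$ by $\Theta$. Replace the other diagonal blocks by independent Gaussian Wigner blocks with off-diagonal variance $1/n$. These have norm at most $C/\sqrt J$. The result is
\[
\tilde Y=\begin{pmatrix}\Theta&\Gamma_0^{1/2}G^\top\\G\Gamma_0^{1/2}&W\end{pmatrix},\qquad\|Y-\tilde Y\|\le C_L\big(J^{-1/2}+J\sqrt{n/N}\big).
\]
Here $\sqrt n\,G$ is a standard Gaussian $(n-r)\times r$ matrix, and $\sqrt n\,W$ is an independent GOE or GUE matrix. Choosing first $J$ and then $C_\epsilon$ large gives $\|Y-\tilde Y\|\le\delta$.

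\subsection{The top eigenspace}
We use two standard facts, valid for large $n$ and small $r/n$ \cite{agz,hdp}. First, $\|W\|\le2+\delta$ and $\|G\|\le2$. Second, by the semicircle law and Gaussian concentration, $\frac1n\tr(\theta-W)^{-1}\ge g(\theta)-\delta/2$. Given $W$, Bernstein's inequality on a net of the sphere of $\F^r$ then gives $G^\top(\theta-W)^{-1}G\succeq(g(\theta)-\delta)I$.

The Schur complement of $W-\theta$ in $\tilde Y-\theta$ is therefore
\[
\Theta-\theta+\Gamma_0^{1/2}G^\top(\theta-W)^{-1}G\Gamma_0^{1/2}\succeq(1+\epsilon/8-\theta+g(\theta)-\delta)I\succ0 .
\]
Hence $\tilde Y$ has $r$ eigenvalues above $\theta$, and $\lambda_r(Y)\ge\theta-\delta$.

We finish with the $\tan\Theta$ argument of \cite{dk}. Let $\varphi$ be the largest principal angle between $\mathrm{range}(P)$ and $\mathrm{range}(U)$, and suppose that $\varphi>0$. There are unit vectors $u\in\mathrm{range}(U)$ and $v\perp\mathrm{range}(U)$ such that $w=u\cos\varphi+v\sin\varphi$ lies in $\mathrm{range}(P)$ and $Pv=w\sin\varphi$. Since $P$ commutes with $Y$,
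\[
(\theta-\delta)\sin\varphi\le w^\top Yw\,\sin\varphi=w^\top Yv\le7\cos\varphi+(2+2\delta)\sin\varphi .
\]
Thus $\tan\varphi\le14/(\theta-2)$, and $\|Pz_k\|^2\ge\cos^2\varphi\ge\alpha(\epsilon)$ for all $k$. \qed

\section{Proof of Theorem \ref{low}}\label{applow}
In this appendix $^\top$ is the plain transpose. We may assume $\E\|F\|_F^2<\infty$. It suffices to prove
\begin{equation}\label{corr}
\E[w_1^\top Fw_1]\le(m/n)^{1/4}\,(\E\|F\|_F^2)^{1/2}.
\end{equation}
The idea is that the coordinates orthogonal to the signal subspace act as additive noise on the Gram matrix of the measurement vectors.

\subsection{Reduction to the Gram matrix}
Index the measurements by a single letter $i$ and call them \emph{samples}. Let $k(i)$ be the column of sample $i$. Put
\[
\zeta_i=a_i^\top w_{k(i)},\qquad\chi_i=a_i^\top e,\qquad\omega_i=(y_i,\chi_i).
\]
The pairs $(\zeta_i,\omega_i)$ are i.i.d. and independent of $U$ and the $b_k$. Let $\E_\omega$ denote expectation given all the $\omega_i$. Then
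\[
\E_\omega\zeta_i=\frac{y_i\tanh\big(\sqrt\rho\,y_i\chi_i/(1-\rho)\big)-\sqrt\rho\,\chi_i}{\sqrt{1-\rho}},\qquad\text{so}\qquad\eta:=\E(\E_\omega\zeta_i)^2\le\min(1,C\rho).
\]
Put $\bar m=2m+\eta^2m^2$ and $n_0=n-r-D-1\ge n/2$. The hypothesis gives $q\bar m\le n_0r^2$.

From now on, replace each $a_i$ by its component in $e^\perp$. Add to column $1$ two more independent standard Gaussian vectors $a_\circ,a_\bullet\in e^\perp$. We call these samples \emph{probes}. They have no $\omega$, and $\zeta_\circ,\zeta_\bullet$ are defined as above. Put $f=a_\circ^\top Fa_\bullet$ and $\phi=\zeta_\circ\zeta_\bullet$. Then $\E[f\phi]=\E[w_1^\top Fw_1]$ and $\E f^2\le\E\|F\|_F^2$.

Let $A$ have all the $a_i$ as columns. Given $\omega$, the law of $(A,\phi)$ is unchanged when an orthogonal map of $e^\perp$ is applied to $A$. Averaging $f$ over these maps preserves $\E[f\phi]$ and does not increase $\E f^2$. An orthogonally invariant polynomial is a polynomial in the inner products \cite{weyl}. So we may assume that $f$ is a polynomial in $A^\top A$, of degree at most $\lfloor D/2\rfloor+1\le D$, with coefficients that depend on $\omega$.

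Write $A^\top A=S^\top S+G^\top G$ with $S=U^\top A$. Here $G$ is a standard Gaussian matrix with $n'=n-1-r$ rows, independent of $(S,\phi,\omega)$.

\subsection{A dual certificate}
All identities in this subsection are between formal power series in a symmetric matrix $T$. Put $R=(I-T)^{-1}-I$. For a standard Gaussian vector $g$ and any complex vector $w$,
\begin{equation}\label{gauss}
\E\,e^{(g+w)^\top T(g+w)/2}=\det(I-T)^{-1/2}\,e^{w^\top Rw/2}.
\end{equation}
Given the $\zeta_i$ and the $b_k$, column $i$ of $S$ is Gaussian with mean $\zeta_ib$ and covariance $I-bb^\top$, where $b=b_{k(i)}$. It therefore has the same moments as $\xi_ib+g_i$. Here $\xi_i=\zeta_i+\jj\zeta_i'$, and $\zeta_i'$ and $g_i$ are independent real standard Gaussians. Note that $\E[\xi_i^t\mid\zeta_i]=\mathrm{He}_t(\zeta_i)$, the Hermite polynomial.

Put $Q_{ii'}=\xi_i\xi_{i'}\,b_{k(i)}^\top b_{k(i')}$. Applying \eqref{gauss} to each row of $S$ gives
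\begin{equation}\label{ratio}
\frac{\E_\omega[\phi\,e^{\tr(TS^\top S)/2}]}{\E_\omega[e^{\tr(TS^\top S)/2}]}=\frac{\E_\omega[\phi\,e^{\tr(RQ)/2}]}{\E_\omega[e^{\tr(RQ)/2}]}=\sum_{d\ge1}\frac{\langle\K_d,R^{\otimes d}\rangle}{2^d\,d!}.
\end{equation}
The real tensor $\K_d$ is indexed by maps $\iota$ from $[2d]$ to the samples. Its entry $\K_d(\iota)$ is the joint cumulant, given $\omega$, of $\phi,Q_{\iota(1)\iota(2)},\dots,Q_{\iota(2d-1)\iota(2d)}$. There is no term $d=0$ because $\E_\omega\phi=0$.

Let $Y_l=g_lg_l^\top-I$, where $g_l$ is row $l$ of $G$. With $(n')_d=n'(n'-1)\cdots(n'-d+1)$, define
\[
\Psi=\sum_{d=1}^D\frac1{2^d\,d!\,(n')_d}\sum_{l_1,\dots,l_d\ \text{distinct}}\langle\K_d,Y_{l_1}\otimes\dots\otimes Y_{l_d}\rangle .
\]
Under the tilt by $e^{\tr(TG^\top G)/2}$, the $Y_l$ are independent with mean $R$. So the tilted mean of $\Psi$ is the series \eqref{ratio} truncated at $d=D$. Since $R=T+O(T^2)$, the series $\E_\omega[(\phi-\Psi)e^{\tr(TA^\top A)/2}]$ has no terms of degree at most $D$ in $T$. Hence $\E_\omega[f\phi]=\E_\omega[f\Psi]$.

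By Cauchy--Schwarz, \eqref{corr} follows if $\E\Psi^2\le\sqrt{m/n}$. Terms of $\Psi$ with different sets $\{l_1,\dots,l_d\}$ are orthogonal, and $\E\langle B,Y_l\rangle^2=2\|B\|_F^2$ for symmetric $B$. Thus
\begin{equation}\label{psi}
\E\Psi^2=\sum_{d=1}^D\frac{\E\|\K_d\|_F^2}{2^d\,d!\,(n')_d}\le\sum_{d=1}^D\frac{\E\|\K_d\|_F^2}{2^d\,d!\,n_0^d}.
\end{equation}

\subsection{Bounding one cumulant}
View $\iota$ as $d$ edges whose $2d$ half-edges are attached to samples, and hence to columns. We use the formula
\begin{equation}\label{mc}
\mathrm{cum}(X_0,\dots,X_d)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\E_\omega\prod_{t\in B}X_t ,
\end{equation}
where $\pi$ runs over set partitions. We also use the fact that a cumulant vanishes when its variables split into two independent groups.

For a probe, $\E\xi^t=\mathbf 1\{t=0\}$ and $\E[\zeta\xi^t]=\mathbf 1\{t=1\}$. Also each $b_k$ is symmetric. So $\K_d(\iota)=0$ unless each probe has exactly one half-edge and each column has an even number of them. Assume both conditions.

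Call a column \emph{plain} if it is not column $1$ and has exactly two half-edges. Call the other columns in use \emph{special}. Let $p$ be the number of plain columns, so that the special columns have $2j$ half-edges, where $j=d-p\ge1$. If $u$ is the number of special columns other than column $1$, then $2+4u\le2j$.

A \emph{matching} pairs up the half-edges within each column. Regard each pair as a link between its two samples, and count the two probes as one sample. The connected components formed by these links are called \emph{classes}. Each plain column is one class. Let $h+1$ be the smallest number of classes in the special columns, over all matchings. Then $u\le h\le j-1$.

Write $b_k^\top b_{k'}=r^{-1}\sum_{t=1}^r\varepsilon_{kt}\varepsilon_{k't}$, with independent signs $\varepsilon_{kt}$. By multilinearity, $\K_d(\iota)$ is $r^{-d}$ times a sum of cumulants, one for each way to give every edge a color $t\in[r]$.

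\subsubsection{The number of nonzero terms}
A coloring defines a multigraph whose vertices are the pairs (column, color). If its cumulant is nonzero, all degrees are even. An Euler tour of each component then defines a matching. Together with the edges, this matching forms one monochromatic cycle per component.

Different cycles involve different signs. So the cumulant vanishes unless the cycles are connected to one another through shared samples. A class with $j'$ pairs meets at most $j'$ cycles. Connectivity therefore implies that the number of cycles is at most
\[
1+\sum_{\text{classes}}(j'-1)\le j-h .
\]
There are at most $(2j)^j$ matchings, since the pairing is forced in plain columns. Hence at most $(2j)^jr^{j-h}$ colorings contribute.

\subsubsection{The size of each term}
Fix a contributing coloring. Joining edges at the plain columns gives $j$ paths between special half-edges. There is no closed loop, as it would be disconnected from the rest. A partition in \eqref{mc} contributes only if it keeps each path in one block. So the coefficients of the contributing partitions have total modulus at most $(j+1)^{j+1}$.

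For each such partition, the product of moments is bounded by a product of independent factors, one for each sample other than the probes. Their mean squares are bounded as follows.
\begin{itemize}
\item A sample with one half-edge gives $\eta$.
\item A sample with two half-edges in a plain column gives at most $\E\,\mathrm{He}_2(\zeta)^2=2$.
\item Any other sample, with $t$ half-edges, gives at most $\E|\xi|^{2t}=2^tt!$, by H\"older's inequality.
\end{itemize}
Let $n_1$ be the number of samples, other than the probes, with one half-edge. Let $n_2$ be the number of plain columns that use a single sample. The triangle inequality in $L^2$ gives
\begin{equation}\label{one}
\E\,\K_d(\iota)^2\le(2j)^{Cj}\,r^{-2p-2h}\,\eta^{n_1}\,2^{n_2}.
\end{equation}

\subsection{Summing the cumulants}
Fix $d$ and $j$. Choose the special half-edges, the two of them that go to the probes, and which of them share a column or a sample. There are at most $(2d)^{Cj}$ choices, and each determines $u$ and $h$. The other half-edges can be paired into plain columns in $(2p-1)!!\le2^dd!$ ways. It remains to choose the actual columns and samples, with the weights $\eta^{n_1}2^{n_2}$ from \eqref{one}.

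Each plain column contributes at most $q(2m+\eta^2m^2)=q\bar m$. The special columns can be chosen in at most $q^u$ ways. To count their samples, take a matching with $h+1$ classes. A class with $j'$ pairs has at most $j'+1$ samples. If it has exactly $j'+1$, it is a tree and so has two samples with one half-edge. Its contribution is therefore at most $m^{j'-1}\bar m$. The class of the probes contributes at most $m^{j'}$. Altogether the special samples contribute at most $m^{j-h}\bar m^h$. Hence
\[
\frac{\E\|\K_d\|_F^2}{2^d\,d!\,n_0^d}\le\sum_{j=1}^d(2d)^{Cj}\max_{u,h}\Big(\frac{q\bar m}{n_0r^2}\Big)^{p+u}\Big(\frac{\bar m}{n_0r^2}\Big)^{h-u}\Big(\frac m{n_0}\Big)^{j-h}.
\]
The first base is at most $1$. The second is at most $4m/n$: if $\rho=0$ then $\bar m=2m$, and if $q\ge n$ the base is at most $1/q$. The third is also at most $4m/n$. Since $j-u\ge(j+1)/2$, the bound \eqref{psi} gives
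\[
\E\Psi^2\le D\sum_{j\ge1}(2D)^{Cj}(4m/n)^{(j+1)/2}\le\sqrt{m/n},
\]
provided that $D\le c(n/m)^c$ with $c$ small enough. This proves \eqref{corr}, and hence the theorem. \qed

\end{document}
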